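\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\atm}{\mathrm{a}}
\newcommand{\ocn}{\mathrm{o}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
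\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\nablaH}{\nabla_{\rH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\divH}{div_H}

\title[The thermodynamically consistent CAO-system]{Global strong well-posedness of the thermodynamically consistent CAO-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the coupled atmosphere-ocean system of Lions, Temam and Wang together with its thermodynamics. The temperature drives both fluids by buoyancy, changes under adiabatic compression, and receives all the kinetic energy lost to viscosity and to the quadratic drag at the sea surface. Heat crosses the surface according to the bulk formula and is emitted according to the Stefan-Boltzmann law. This is a three-dimensional hydrostatic Navier-Stokes-Fourier system, and its energy balance contains no viscous dissipation. We prove that it has a unique, global, strong solution for arbitrarily large data and arbitrary viscosities, conductivities and specific heats. For positive times the strong norms are bounded in terms of the initial energy alone. It follows that every datum of finite energy admits a solution which is regular for $t>0$, and that the system driven by solar heating has a global attractor of finite fractal dimension. The proof combines a Carnot-type bound on the dissipation, $\rL^r$-estimates for a modified total enthalpy, and the theory of De Giorgi and Nash.
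\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The large-scale motion of the atmosphere and of the ocean is usually modelled by the primitive equations, in which the hydrostatic balance takes the place of the vertical momentum equation. Their mathematical theory goes back to Lions, Temam and Wang \cite{LTW92a,LTW92b}. In \cite{LTW93,LTW95} these authors joined two such systems across the sea surface to obtain a model of the climate, called CAO, and constructed global weak solutions. Whether such a model determines its own future, and whether its long-time dynamics is finite-dimensional, are questions of global regularity.

For a single fluid, global strong well-posedness for large data was proved by Cao and Titi \cite{CT07}, see also \cite{Kob06,KZ07,HK16}. For the attractor we refer to \cite{Ju07,JT15}. Binz, Brandt, Hieber and Z\"ochling \cite{BBHZ} recently obtained global strong well-posedness for two \emph{isothermal} fluids coupled by the quadratic drag law, and their article is the starting point of the present one. Binz \cite{Binz} studied the convergence of these solutions to equilibrium, and Z\"ochling \cite{Zoe26b} treated an isothermal atmosphere with variable surface pressure for small data. Weak solutions of the primitive equations are now known to be unique in two dimensions \cite{LLTW}, while Liao and Tan \cite{LT} have shown that they are not unique in three.

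The climate, however, is a heat engine. Differences of temperature produce wind and currents, and friction turns their kinetic energy back into heat, see Lorenz \cite{Lor67}. In pressure coordinates, the first law of thermodynamics for the absolute temperature $\theta$ of the air reads
\begin{equation}\label{eq:firstlaw}
c\,\frac{\mathrm D\theta}{\mathrm Dt}-\frac{\mathsf R\theta}{\mathsf p}\,\frac{\mathrm D\mathsf p}{\mathrm Dt}=\text{heat conduction}+\nu|\nabla v|^2+\text{external heating},
\end{equation}
where $v$ is the horizontal velocity. The drag releases additional heat at the sea surface, at a rate proportional to $|v^\atm-v^\ocn|^3$. A model without these two frictional sources does not conserve energy. Their role in climate models and in hurricanes is discussed in \cite{Bec03} and \cite{BE98}.

In this article we prove that the CAO-system remains globally strongly well-posed for large data when all of these effects are included, together with the bulk formula for the exchange of heat and the emission of the sea surface. This is Theorem~\ref{thm:main}. It also bounds the solution at positive times by the initial \emph{energy} alone. From this bound we obtain regular solutions for all data of finite energy, and a finite-dimensional global attractor for the system driven only by the Sun.

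Let us explain why frictional heating changes the problem. The large-data results for the primitive equations with temperature that we are aware of omit it. This includes the results with the full adiabatic term \cite{CHKTZ,HKLT} and with a nonlinear equation of state \cite{Korn}. Without it, the temperature or the potential temperature is controlled from the outset by a maximum principle or by an $\rL^2$-estimate, and buoyancy is a force of lower order. With it, two difficulties appear. First, the total energy controls $\theta$ only in $\rL^1$ and gives no bound on $\nabla v$, because dissipated energy stays in the system and can drive the flow again. Secondly, buoyancy, adiabatic heating and frictional heating are all of leading order under the horizontal scaling
\[
v\mapsto \mu v(\mu^2t,\mu x_\rH,z),\qquad \theta\mapsto\mu^2\theta(\mu^2t,\mu x_\rH,z),
\]
which leaves the energy invariant. For heat-conducting compressible primitive equations, strong solutions are known locally in time \cite{KLLT} and near equilibrium \cite{Zoe26a}. For the related difficulties in the Boussinesq system with viscous heating, see \cite{KRT,DRS}. To our knowledge, Theorem~\ref{thm:main} is new even for a single fluid.

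Our approach has three parts. We first recover the dissipation. The integral of the potential temperature is comparable to the heat content, is increased by friction, and is unchanged by adiabatic motion. Hence heat cannot be recycled into kinetic energy without limit, which is a form of Carnot's principle. The errors due to conduction are handled by a renormalization of the kind used for equations with $\rL^1$-data \cite{BG89}. The potential temperature was used for other purposes in \cite{CHKTZ,HKLT}.

Next we estimate all $\rL^r$-norms of $E=1+\theta+\gamma|v|^2$. For large $\gamma$, friction is a sink in the equation for $E$. A related combination of temperature and kinetic energy appears in the one-dimensional theory of Kazhikhov and Shelukhin \cite{KS77}. As in \cite{CT07,Kob06,KZ07}, we use that the pressure and the vertical velocity are controlled by functions of two space variables. The main new point is the interface, where the drag, the drag heating and the heat flux are critical for the three-dimensional scaling and cannot be treated as perturbations. We construct a functional for which their sum is pointwise bounded above by a term of lower order.

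Finally, we write the transport by the baroclinic flow as a skew-symmetric part of the diffusion matrix. This device is familiar for divergence-free drifts \cite{Osa87,SSSZ,FV11}. Here the matrix is a vertical primitive of $v$, so a bound on $v$ gives H\"older continuity, and then higher regularity. This replaces the estimates for $\dz v$ in \cite{CT07,BBHZ}, and it allows different horizontal viscosities in the two fluids.

We keep the hypotheses of \cite{BBHZ} that the interface is flat and that the atmospheric surface pressure is constant. The domain is horizontally periodic, and humidity and salinity are not included.

The model is formulated in Section~\ref{sec:prelim}, and the results are stated in Section~\ref{sec:main}. Section~\ref{sec:linear} contains the linear theory and Section~\ref{sec:local} the local theory. The a-priori estimates and the proof of the main theorem are given in Section~\ref{sec:global}. Section~\ref{sec:long} treats data of finite energy and the attractor.

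\section{Preliminaries}\label{sec:prelim}

As vertical coordinate $z$ we use the mass per unit area between a point and the sea surface, counted negatively in the water. Thus $z=(\mathsf p_s-\mathsf p)/\mathsf g$ in the air, where $\mathsf p$ is the pressure, $\mathsf p_s$ its surface value and $\mathsf g$ the gravity. With $G=\mathbb T^2$, the two fluids occupy
\[
\Omega^\atm=G\times(0,d^\atm)\quad\text{and}\quad\Omega^\ocn=G\times(-d^\ocn,0).
\]
We set $\Omega=\Omega^\atm\cup\Omega^\ocn$, $\Gamma=G\times\{0\}$ and $\Gamma_e=G\times\{-d^\ocn,d^\atm\}$. A function on $\Omega$ is a pair $\varphi=(\varphi^\atm,\varphi^\ocn)$. Function spaces over $\Omega$ and $\overline\Omega$ are products, so they impose no continuity across $\Gamma$. The jump on $\Gamma$ is $\jump{\varphi}=\varphi^\atm-\varphi^\ocn$, a bar denotes the vertical average within each fluid, and the index $\rH$ marks horizontal operators.

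The unknowns are the velocity $u=(v,w)$ with $v=(v_1,v_2)$, the absolute temperature $\theta$, and a function $\pi$, which is the geopotential in the air and the reduced pressure in the water. In each fluid they satisfy
\begin{equation}\label{eq:CAO}
\left\{
\begin{aligned}
\dt v+u\cdot\nabla v+f_cv^\perp+\nablaH\pi&=\mdiv(N\nabla v)+f,\\
\dz\pi&=\beta\theta,\\
\mdiv u&=0,\\
c\,(\dt\theta+u\cdot\nabla\theta)+\beta\theta w&=\mdiv(K\nabla\theta)+\cD+h.
\end{aligned}
\right.
\end{equation}
Here $N=\operatorname{diag}(\nu_\rH,\nu_\rH,\nu)$ and $K=\operatorname{diag}(\kappa_\rH,\kappa_\rH,\kappa)$ contain the viscosities and conductivities, $c$ is the specific heat, $f_c$ is the Coriolis parameter, and
\[
\cD=N\nabla v:\nabla v=\sum_{i=1}^2N\nabla v_i\cdot\nabla v_i
\]
is the frictional heating. For an ideal gas with gas constant $\mathsf R$, one has $\beta^\atm=\mathsf g\mathsf R/(\mathsf p_s-\mathsf gz)$, where the pressure $\mathsf p_s-\mathsf gd^\atm$ at the top is positive. Then \eqref{eq:CAO}$_4$ is \eqref{eq:firstlaw}. For water of reference density $\varrho^\ocn$ and thermal expansion coefficient $a_\theta$, one has $\beta^\ocn=\mathsf ga_\theta/\varrho^\ocn$.

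On $\Gamma$ we introduce the relative velocity, the wind stress and the heat flux from the air to the water,
\[
V=\jump{v},\qquad \tau=C_D|V|V,\qquad Q=(\lambda+C_T|V|)\jump{\theta}.
\]
The interface and boundary conditions are
\begin{equation}\label{eq:bc}
\left\{
\begin{aligned}
\nu^\atm\dz v^\atm=\nu^\ocn\dz v^\ocn&=\tau&&\text{on }\Gamma,\\
\kappa^\atm\dz\theta^\atm&=Q-\alpha^\atm\,\tau\cdot V&&\text{on }\Gamma,\\
\kappa^\ocn\dz\theta^\ocn&=Q+\alpha^\ocn\,\tau\cdot V+S-\sigma(\theta^\ocn)^4&&\text{on }\Gamma,\\
\dz v=0,\quad\dz\theta&=0&&\text{on }\Gamma_e,\\
w&=0&&\text{on }\Gamma\cup\Gamma_e.
\end{aligned}
\right.
\end{equation}
The heat $\tau\cdot V$ produced by the drag is shared in the proportions $\alpha^\atm$ and $\alpha^\ocn$. The function $S$ is the absorbed solar radiation, and $\sigma(\theta^\ocn)^4$ is the emission of the sea surface. Until $\theta\ge0$ has been proved, we read $\theta^4$ as $|\theta|^3\theta$. The following hypotheses are in force throughout.

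\begin{asu}\label{asu}\mbox{}
\begin{enumerate}[(i)]
\item In each fluid, $c,\nu_\rH,\kappa_\rH$ are positive constants, and $\nu>0$, $\kappa>0$ and $\beta$ are smooth functions of $z$ on the closed interval.
\item $C_D,C_T>0$ and $\lambda,\sigma,\alpha^\atm,\alpha^\ocn\ge0$ are constants with $\alpha^\atm+\alpha^\ocn=1$.
\item $f_c\in\rL^\infty(G)$. The functions $f$ and $h\ge0$ are bounded and measurable on $(0,\infty)\times\Omega$, and $S\ge0$ is bounded and Lipschitz on $[0,\infty)\times G$.
\item Either $\sigma>0$, or $c^\atm=c^\ocn$.
\end{enumerate}
\end{asu}

We regard $U=(v,\theta)$ as the unknown. Indeed, \eqref{eq:CAO}$_{2,3}$ and \eqref{eq:bc}$_5$ are equivalent to
\begin{equation}\label{eq:wpi}
\divH\bar v=0,\qquad w=-\int_0^z\divH v\dd z',\qquad \pi=\pi_s+\int_0^z\beta\theta\dd z',
\end{equation}
with one function $\pi_s(t,x_\rH)$ for each fluid. The total energy is
\[
\cE(U)=\int_\Omega\Bigl(\frac12|v|^2+c\,\theta\Bigr).
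\]

For a bounded interval $J$ and $2\le q<\infty$, the spaces for solutions, boundary data and initial data are
\begin{align*}
\E^q(J)&=\rW^{1,q}(J;\rL^q(\Omega))\cap\rL^q(J;\rW^{2,q}(\Omega)),\\
\F^q(J)&=\rW^{1/2-1/2q,q}(J;\rL^q(G))\cap\rL^q(J;\rW^{1-1/q,q}(G)),\\
\rX^q&=\{(v,\theta)\in\rW^{2-2/q,q}(\Omega):\ \divH\bar v=0,\ \theta\ge0\}.
\end{align*}
By $\rC^\alpha$ we mean H\"older continuity with exponent $\alpha$ in space and $\alpha/2$ in time. We fix once and for all an exponent
\[
\frac52<p<3 .
\]
For $p<3$, Neumann data need not be compatible with the initial data. For $p>5/2$, by \cite[Lemmas II.3.3 and II.3.4]{LSU}, there is $\alpha>0$ with
\begin{equation}\label{eq:emb}
\E^p(J)\hookrightarrow\rC(\overline J;\rW^{2-2/p,p}(\Omega))\cap\rC^\alpha(\overline J\times\overline\Omega)\cap\rL^{p^*}(J;\rW^{1,p^*}(\Omega)),\qquad p^*=\frac{5p}{5-p}>2p>5.
\end{equation}
A \emph{strong solution} on $J$ is a function $U\in\E^p(J)$ which satisfies \eqref{eq:CAO}--\eqref{eq:wpi} almost everywhere, with some $\pi_s\in\rL^p(J;\rW^{1,p}(G))$ in each fluid.

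Write $D_t=\dt+u\cdot\nabla$. For almost every $t$, a strong solution satisfies
\begin{align}
\int_\Omega(D_tv+f_cv^\perp)\cdot\phi+\int_\Omega N\nabla v:\nabla\phi&=\int_\Omega(\pi\divH\phi+f\cdot\phi)-\int_\Gamma\tau\cdot\jump{\phi},\label{eq:weakv}\\
\int_\Omega(cD_t\theta+\beta\theta w)\varphi+\int_\Omega K\nabla\theta\cdot\nabla\varphi&=\int_\Omega(\cD+h)\varphi-\int_\Gamma Q\jump{\varphi}\label{eq:weakT}\\
&\quad+\int_\Gamma\Bigl(\tau\cdot V(\alpha^\atm\varphi^\atm+\alpha^\ocn\varphi^\ocn)+\bigl(S-\sigma(\theta^\ocn)^4\bigr)\varphi^\ocn\Bigr)\notag
\end{align}
for all $\phi\in\rH^1(\Omega;\mathbb R^2)$ and $\varphi\in\rH^1(\Omega)$. Since $U$ is bounded, locally Lipschitz functions of $(z,U)$ are admissible test functions. Moreover, $\int_\Omega D_t\Psi(z,U)=\ddt\int_\Omega\Psi(z,U)$ if $\Psi$ is $\rC^1$ in each fluid. This justifies all computations below.

We abbreviate $\|\cdot\|_q=\|\cdot\|_{\rL^q(\Omega)}$ and write $\|\cdot\|_{q,s}$ for the norm of $\rL^q(G;\rL^s(-d^\ocn,d^\atm))$. The $\rL^q(\Gamma)$-norm of a function on $\Omega$ is the sum of the norms of its two traces. Ladyzhenskaya's inequality on $G$, applied to $x_\rH\mapsto\|\varphi(x_\rH,\cdot)\|_{\rL^2}$, the trace inequality and \eqref{eq:wpi} give
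\begin{equation}\label{eq:aniso}
\|\varphi\|_{4,2}^2+\|\varphi\|^2_{\rL^2(\Gamma)}\le C\|\varphi\|_2\|\varphi\|_{\rH^1}\quad\text{and}\quad\|w\|_{q,\infty}\le C\|\nabla v\|_q .
\end{equation}

\section{Main results}\label{sec:main}

\begin{thm}[Global strong well-posedness]\label{thm:main}\mbox{}\\
Let Assumption~\ref{asu} hold and let $U_0\in\rX^p$. For every $T>0$, the system \eqref{eq:CAO}, \eqref{eq:bc} has a unique strong solution
\[
U=(v,\theta)\in\E^p(0,T)\cap\rC([0,T];\rX^p)\quad\text{with}\quad U(0)=U_0 .
\]
It satisfies the energy balance
\begin{equation}\label{eq:energy}
\ddt\cE(U)=\int_\Omega(f\cdot v+h)+\int_\Gamma\bigl(S-\sigma(\theta^\ocn)^4\bigr).
\end{equation}
Moreover, for $0<\delta<T$ and $2\le q<\infty$,
\begin{equation}\label{eq:smoothing}
\|U\|_{\E^q(\delta,T)}\le C,
\end{equation}
where $C$ depends only on $\delta$, $T$, $q$, the domain, the quantities in Assumption~\ref{asu}, and an upper bound for $\cE(U_0)$.
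\end{thm}

\begin{rem}
(i) By \eqref{eq:smoothing}, the functions $u$, $\theta$, $\nabla v$ and $\nabla\theta$ are H\"older continuous up to the interface for $t>0$. If $f=0$ and $h=S=\sigma=0$, the energy is conserved, so these functions are bounded uniformly for $t\ge1$.

(ii) The model also obeys the second law. If $\theta>0$, take $\varphi=1/\theta$ in \eqref{eq:weakT}. Since $\int_\Omega\beta w=0$, conduction, friction, drag and heat exchange each make a nonnegative contribution to $\ddt\int_\Omega c\log\theta$, and the only other contributions come from $h$, $S$ and the emission.

(iii) For $\beta=0$ the velocity does not feel the temperature. The system of \cite{BBHZ} is the case $\beta=f_c=0$, $\nu_\rH=\nu^\ocn=1$, $\nu^\atm=(\mathsf p_s-z)^2$ and $C_D=\mathsf p_s$. In that case \cite{BBHZ} obtains well-posedness for less regular data than we do.

(iv) Assumption~\ref{asu}(iv) holds for every radiating surface, and it is used only once, in \eqref{eq:I2}. We do not know whether the theorem holds if $\sigma=0$ and $c^\atm\ne c^\ocn$.
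\end{rem}

\begin{cor}[Data of finite energy]\label{cor:energy}\mbox{}\\
Let $v_0\in\rL^2(\Omega)$ with $\divH\bar v_0=0$, and let $0\le\theta_0\in\rL^1(\Omega)$. Then there is
\[
U\in\rC\bigl([0,\infty);\rL^2(\Omega)\times\rL^1(\Omega)\bigr)\quad\text{with}\quad U(0)=(v_0,\theta_0)\quad\text{and}\quad\theta\ge0,
\]
which is a strong solution on $(\delta,T)$ for all $0<\delta<T$ and satisfies \eqref{eq:energy} and \eqref{eq:smoothing}.
\end{cor}

We do not claim uniqueness in Corollary~\ref{cor:energy}, and in view of \cite{LT} we do not expect it.

If $f=0$ and $f_c$ is constant, constant test functions in \eqref{eq:weakv} show that $|\int_\Omega v|$ is conserved. If in addition $h$ and $S$ do not depend on time, Theorem~\ref{thm:main} defines a semigroup $\cS(t)$ on
\[
\rX_0=\Bigl\{U\in\rX^p:\ \int_\Omega v=0\Bigr\}.
\]

\begin{thm}[Global attractor]\label{thm:attractor}\mbox{}\\
Let $\lambda,\sigma>0$ and $f=0$, let $f_c$ be constant, and let $h$ and $S$ be independent of time. Then there is a compact set $\mathcal A\subset\rX_0$ of finite fractal dimension such that $\cS(t)\mathcal A=\mathcal A$ for $t\ge0$ and
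\[
\lim_{t\to\infty}\ \sup\bigl\{\operatorname{dist}_{\rX^p}(\cS(t)U_0,\mathcal A):\ U_0\in\rX_0,\ \cE(U_0)\le R\bigr\}=0\quad\text{for every }R>0 .
\]
\end{thm}

\section{The linearized problem and equations with hydrostatic drift}\label{sec:linear}

In this section $\Omega$ stands for one of the two layers, $\Gamma_e$ for its outer boundary, and $J=(t_0,t_1)$. We first consider the linear problem
\begin{equation}\label{eq:linear}
\left\{
\begin{aligned}
\dt v-\mdiv(N\nabla v)+\nablaH\pi_s&=F_v,\qquad\divH\bar v=0&&\text{in }J\times\Omega,\\
c\,\dt\theta-\mdiv(K\nabla\theta)&=F_\theta&&\text{in }J\times\Omega,\\
(\nu\dz v,\kappa\dz\theta)&=b&&\text{on }J\times\Gamma,\\
\dz U&=0&&\text{on }J\times\Gamma_e,
\end{aligned}
\right.
\end{equation}
with $U(t_0)=U_0$. The next result is a variant of the optimal data theorem in \cite{BBHZ}. For Neumann conditions it has a short proof.

\begin{prop}\label{prop:linear}
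Let $2\le q<\infty$ with $q\neq3$. Let $F=(F_v,F_\theta)\in\rL^q(J\times\Omega)$, $b\in\F^q(J)$ and $U_0\in\rW^{2-2/q,q}(\Omega)$ with $\divH\bar v_0=0$. If $q>3$, assume that $U_0=0$ and that $b$ vanishes near $t_0$. Then \eqref{eq:linear} has a unique solution $U\in\E^q(J)$, with $\pi_s\in\rL^q(J;\rW^{1,q}(G))$, and
\[
\|U\|_{\E^q(J)}\le C\bigl(\|F\|_{\rL^q(J\times\Omega)}+\|b\|_{\F^q(J)}+\|U_0\|_{\rW^{2-2/q,q}}\bigr).
\]
\end{prop}

\begin{proof}
If the pressure and the constraint are omitted, \eqref{eq:linear} consists of three scalar parabolic Neumann problems, for which the assertion is classical, see \cite[Section IV.9]{LSU} and \cite{DHP}. Let $(y,\theta)$ be their solution. The projection $\mathbb Q=\nablaH\Delta_\rH^{-1}\divH$ is bounded on $\rL^q(G)$ and commutes with derivatives. Put $v=y-\mathbb Q\bar y$. Then $\divH\bar v=0$, $v(t_0)=v_0$ and $\dz v=\dz y$. The field $(\dt-\nu_\rH\Delta_\rH)\mathbb Q\bar y$ is a horizontal gradient, which we call $\nablaH\pi_s$. Hence $(v,\theta)$ solves \eqref{eq:linear}. Uniqueness follows by testing the homogeneous problem with $U$.
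\end{proof}

The second result concerns scalar equations transported by a hydrostatic velocity field. Its constants do not depend on any norm of $w$. We use two classical facts about weak solutions of
\begin{equation}\label{eq:div}
\dt y-\mdiv(A\nabla y)=F_0-\mdiv F,\qquad y(t_0)=0,
\end{equation}
on a three-dimensional torus. Here $A$ is bounded, measurable and uniformly elliptic, not necessarily symmetric, and $F,F_0\in\rL^r$ in space and time with $r>5$.
\begin{enumerate}[(F1)]
\item The solution is bounded in $\rC^\alpha$ for some $\alpha>0$. The exponent and the bound depend on $A$ only through its supremum and its ellipticity constant \cite{AS67}.
\item If $A$ is uniformly continuous, then $\|\nabla y\|_{\rL^r}\le C(\|F\|_{\rL^r}+\|F_0\|_{\rL^r})$, where $C$ depends in addition on the modulus of continuity of $A$, see e.g.\ \cite{DK11}.
\end{enumerate}

\begin{lem}\label{lem:drift}
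Let $r>5$ and $\delta>0$, and let $A_0$ be $N$ or $K/c$. Let $v,y\in\E^p(J)$, where $y$ is scalar and $\divH\bar v=0$, and define $u=(v,w)$ by \eqref{eq:wpi}. Assume that
\[
\int_\Omega(\dt y+u\cdot\nabla y)\varphi+\int_\Omega A_0\nabla y\cdot\nabla\varphi=\int_\Omega(F\cdot\nabla\varphi+F_0\varphi)+\int_\Gamma b\,\varphi,\qquad\varphi\in\rH^1(\Omega),
\]
where the norms of $y,F,F_0$ in $\rL^r(J\times\Omega)$ and of $b$ in $\rL^r(J\times\Gamma)$ are at most $R$. Then the following bounds hold on $(t_0+\delta,t_1)\times\Omega$.
\begin{enumerate}[(a)]
\item The function $y$ is bounded in $\rL^\infty$.
\item If $\|v\|_{\rL^\infty(J\times\Omega)}\le R$, then $y$ is bounded in $\rC^\alpha$ for some $\alpha>0$.
\item If $\|v\|_{\rC^{\alpha_0}(J\times\Omega)}\le R$ for some $\alpha_0>0$, then $\nabla y$ is bounded in $\rL^r$, and $y$ is bounded in $\rC^\alpha$ for every $\alpha<1-5/r$.
\end{enumerate}
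The bounds, and the exponent in (b), depend only on $R$, $r$, $\delta$, $|J|$, $\Omega$, $A_0$ and, in (c), on $\alpha_0$ and $\alpha$.
\end{lem}

\begin{proof}
Let $\zeta(z)$ be the affine function equal to $1$ on $\Gamma$ and to $0$ on $\Gamma_e$. Then $\int_\Gamma b\varphi=\pm\int_\Omega b\,\dz(\zeta\varphi)$, so the boundary term can be included in $F$ and $F_0$. Multiplying $y$ by a cut-off function $\chi(t)$ adds $\chi'y$ to $F_0$. We may therefore assume that $b=0$ and that $y$ vanishes near $t_0$.

(a) For $k\ge0$ let $y_k=(y-k)_+$, and let $m_k$ be the measure of $\{y>k\}\subset J\times\Omega$. When we test with $y_k$, the drift term vanishes. Together with the parabolic Sobolev inequality, this gives
\[
\|y_k\|_{\rL^{10/3}(J\times\Omega)}^2\le C\Bigl(\sup_J\|y_k\|_2^2+\int_J\|\nabla y_k\|_2^2\Bigr)\le C\iint_{\{y>k\}}\bigl(|F|^2+|F_0|^2\bigr)\le Cm_k^{1-2/r}.
\]
Thus $(k'-k)\,m_{k'}^{3/10}\le Cm_k^{1/2-1/r}$ for $k'>k$. Since $1/2-1/r>3/10$ and $m_0\le|J||\Omega|$, Stampacchia's iteration lemma gives $m_k=0$ for some $k\le C$. The same argument applies to $-y$.

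(b) The field $\psi=\int_0^z(v-\bar v)\dd z'$ vanishes on $\Gamma\cup\Gamma_e$, and $v=\bar v+\dz\psi$, $w=-\divH\psi$. Hence
\[
u\cdot\nabla y=\divH(\bar vy)+\dz(\psi\cdot\nablaH y)-\divH(\psi\,\dz y).
\]
We integrate by parts. The drift disappears, $F$ is replaced by $F+(\bar vy,0)$, and $A_0$ is replaced by the matrix $A$ given by
\[
A\xi=A_0\xi+(\xi_3\psi,\,-\psi\cdot\xi_\rH),\qquad\xi=(\xi_\rH,\xi_3)\in\mathbb R^3 .
\]
It satisfies $A\xi\cdot\xi=A_0\xi\cdot\xi$ and $|A|\le|A_0|+CR$. Now reflect across the two boundary planes, extending $\psi$ and $F_3$ as odd functions and $y,A_0,F_0,F_1,F_2$ as even functions. We obtain a weak solution of \eqref{eq:div} on a torus, and (F1) applies.

(c) Since $\psi$ vanishes on the planes of reflection, the extended matrix $A$ is bounded in $\rC^{\alpha_0}$. By (F2) and the equation, $y$ is bounded in $\rL^r(J;\rW^{1,r})\cap\rW^{1,r}(J;\rW^{-1,r})$. By the mixed derivative theorem and Sobolev's embedding, this space is contained in $\rC^\alpha$ for $\alpha<1-5/r$.
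\end{proof}

\section{Local well-posedness and blow-up criterion}\label{sec:local}

\subsection{Local well-posedness}
The system \eqref{eq:CAO}, \eqref{eq:bc} has the form \eqref{eq:linear} in each fluid, with
\[
F_v(U)=f-u\cdot\nabla v-f_cv^\perp-\nablaH\int_0^z\beta\theta\dd z',\qquad F_\theta(U)=h+\cD-c\,u\cdot\nabla\theta-\beta\theta w,
\]
and with $b(U)$ given by the right-hand sides of \eqref{eq:bc}. Apart from the summand $S$, the function $b(U)$ is a locally Lipschitz function of the two traces of $U$. Because of the factor $|V|$ in $Q$ it is not differentiable, and we therefore prove existence by compactness.

\begin{prop}\label{prop:local}
For every $R_0>0$ there are $T_0,R>0$ with the following property. If $U_0\in\rX^p$ has norm at most $R_0$, there is a strong solution on $(0,T_0)$ with $U(0)=U_0$ and $\|U\|_{\E^p(0,T_0)}\le R$. The same $T_0$ and $R$ serve for every initial time.
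\end{prop}

\begin{proof}
Let $J=(0,1)$, let $C_0$ be the constant of Proposition~\ref{prop:linear} for the two fluids, and let $\mathbb B$ be the closed ball of radius $R=C_0(R_0+1)$ in $\E^p(J)$. Let $\mathbf 1$ be the indicator function of $(0,T_0)$. For $U\in\mathbb B$, we denote by $\Psi(U)$ the solution of \eqref{eq:linear} with data $\mathbf 1F(U)$, $\mathbf 1b(U)$ and $U_0$.

By \eqref{eq:emb} and \eqref{eq:aniso}, $F(U)$ is bounded in $\rL^{p^*/2}$. As $p^*/2>p$, we have $\|\mathbf 1F(U)\|_{\rL^p}\le C(R)T_0^\eps$ for some $\eps>0$.

For $0<s<1$ put $\mathbb W^s=\rW^{s/2,p}(J;\rL^p(G))\cap\rL^p(J;\rW^{s,p}(G))$, so that $\F^p(J)=\mathbb W^{1-1/p}$. Since $p<3$, we can fix $s$ with $1-1/p<s<2/p$. The traces of $U$ are bounded in $\rL^\infty\cap\mathbb W^s$. So is $b(U)$, because the norm of $\mathbb W^s$ is given by first differences. Multiplication by $\mathbf 1$ increases the $p$-th power of this norm by at most
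\[
C\|b(U)\|_{\rL^\infty}^p\int_0^{T_0}\!\!\int_{T_0}^1|t-t'|^{-1-sp/2}\dd t'\dd t\le C(R),
\]
where we used $sp/2<1$. Also $\|\mathbf 1b(U)\|_{\rL^p}\le C(R)T_0^{1/p}$. Interpolation gives $\|\mathbf 1b(U)\|_{\F^p(J)}\le C(R)T_0^\eps$ for some $\eps>0$. Hence $\Psi(\mathbb B)\subset\mathbb B$ for small $T_0$.

Suppose that $U_n\rightharpoonup U$ weakly in $\mathbb B$. By \eqref{eq:emb} and the Aubin-Lions lemma, $U_n\to U$ uniformly and $\nabla U_n\to\nabla U$ in $\rL^{2p}$. Thus $F(U_n)\to F(U)$ in $\rL^p$, and the same interpolation shows that $\mathbf 1b(U_n)\to\mathbf 1b(U)$ in $\F^p(J)$. Therefore $\Psi$ is continuous and compact, and Schauder's theorem yields a fixed point. It is a strong solution on $(0,T_0)$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $U_1,U_2$ be strong solutions on $J=(t_0,t_1)$.
\begin{enumerate}[(a)]
\item If $\theta_1(t_0)\ge0$, then $\theta_1\ge0$.
\item The difference $U=U_1-U_2$ satisfies
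\[
\sup_J\|U\|_2^2+\int_J\|U\|_{\rH^1}^2\le C\|U(t_0)\|_2^2,
\]
where $C$ depends on upper bounds for $|J|$, $\|U_i\|_{\rL^\infty(J\times\Omega)}$ and $\|\nabla U_i\|_{\rL^5(J\times\Omega)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We drop the index and take $\varphi=\min(\theta,0)$ in \eqref{eq:weakT}. All terms on the right-hand side are nonpositive. By \eqref{eq:aniso},
\[
\frac12\ddt\int_\Omega c\varphi^2+\int_\Omega K\nabla\varphi\cdot\nabla\varphi\le C\int_\Omega|w|\varphi^2\le C\|\nabla v\|_2\|\varphi\|_2\|\varphi\|_{\rH^1}.
\]
The inequalities of Young and Gronwall give $\varphi=0$.

(b) We subtract the identities \eqref{eq:weakv}, \eqref{eq:weakT} for the two solutions and test with $U=(v,\theta)$. The transport by $u_1$ drops out, and $\int_\Omega\pi\divH v=\int_\Omega\beta\theta w$. The remaining volume terms have the integrands
\[
(u\cdot\nabla v_2)\cdot v,\quad\beta\theta w,\quad c\,(u\cdot\nabla\theta_2)\theta,\quad\beta(\theta w_1+\theta_2w)\theta,\quad(\cD_1-\cD_2)\theta .
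\]
With $\Xi=1+|U_2|+|w_1|+|\nabla U_1|+|\nabla U_2|$, their integrals are bounded by
\[
C\|\Xi\|_5\|U\|_{\rH^1}\|U\|_{10/3}\le C\|\Xi\|_5\|U\|_{\rH^1}^{8/5}\|U\|_2^{2/5}\le\eps\|U\|_{\rH^1}^2+C_\eps\|\Xi\|_5^5\|U\|_2^2 .
\]
The interface terms are bounded by $C\|U\|_{\rL^2(\Gamma)}^2\le\eps\|U\|_{\rH^1}^2+C_\eps\|U\|_2^2$. Gronwall's inequality completes the proof.
\end{proof}

\subsection{Blow-up criterion}
By Proposition~\ref{prop:local}, Lemma~\ref{lem:unique} and \eqref{eq:emb}, every $U_0\in\rX^p$ has a unique maximal strong solution $U\in\rC([0,t_+);\rX^p)$. Since the local existence time depends only on the norm of the datum, we obtain the following criterion.

\begin{cor}\label{cor:blowup}
If $t_+<\infty$, then $\|U(t)\|_{\rW^{2-2/p,p}}\to\infty$ as $t\to t_+$.
\end{cor}

\section{Global well-posedness}\label{sec:global}

Throughout this section, $U$ is a strong solution on $(0,T)$ with $\theta\ge0$ and $\cE(U(0))\le\cE_0$. Constants $C$, $C'$ and $c_1>0$ depend only on the domain, the quantities in Assumption~\ref{asu} and the exponents involved. Constants $C_*$ may depend in addition on $T$, $\cE_0$ and $\delta$.

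\subsection{Energy and dissipation}
Take $\phi=v$ in \eqref{eq:weakv} and $\varphi=1$ in \eqref{eq:weakT}. Since $\int_\Omega\pi\divH v=\int_\Omega\beta\theta w$, the terms containing $\beta\theta w$, $\cD$ and $\tau\cdot V$ cancel in the sum. This proves \eqref{eq:energy}. With the emission $\mathcal R=\sigma\int_\Gamma(\theta^\ocn)^4$, Gronwall's inequality gives
\begin{equation}\label{eq:energybound}
\sup_{(0,T)}\cE(U)+\int_0^T\mathcal R\le C_* .
\end{equation}

To recover the dissipation, we use the potential temperature
\[
\Theta=\mathrm e^{B}\theta,\qquad B(z)=\int_0^z\frac{\beta}{c}\dd z' .
\]
It satisfies $cD_t\Theta=\mathrm e^B(cD_t\theta+\beta\theta w)$, and it equals $\theta$ on both sides of $\Gamma$. For $0\le s\le1$ put
\[
\Phi_s(x)=\int_0^x(1+x')^{-s}\dd x',\qquad\cP_s=\int_\Omega c\,\Phi_s(\Theta),\qquad\text{so that}\quad0\le\cP_s\le C\cE(U).
\]
We also write $\vartheta=1+\theta$ and $g=\vartheta^{3/8}$.

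\begin{lem}[Carnot bound]\label{lem:carnot}
For almost every $t$,
\begin{align}
c_1\bigl(\|\nabla v\|_2^2+\|V\|_{\rL^3(\Gamma)}^3\bigr)&\le\cP_0'+\mathcal R+C\|\nabla\theta\|_1,\label{eq:s0}\\
c_1\|\nabla g\|_2^2&\le\cP_{1/4}'+\mathcal R+C\|g\|_2^2,\label{eq:s14}\\
c_1\|\nabla\log\vartheta\|_2^2+\lambda\int_\Gamma\jump{\log\vartheta}^2&\le\cP_1'+\mathcal R+C,\label{eq:s1}\\
\|\nabla\theta\|_1&\le C\|\vartheta\|_1^{2/5}\|g\|_{\rH^1}^{8/5}.\label{eq:gradT}
\end{align}
Consequently,
\begin{equation}\label{eq:dissipation}
\int_0^T\bigl(\|v\|_{\rH^1}^2+\|V\|_{\rL^3(\Gamma)}^3+\|\nabla\theta\|_1^{5/4}\bigr)\le C_* .
\end{equation}
\end{lem}

\begin{proof}
For a smooth function $\Phi$, the test function $\varphi=\mathrm e^B\Phi'(\Theta)$ satisfies
\begin{equation}\label{eq:renorm}
\begin{aligned}
(cD_t\theta+\beta\theta w)\varphi&=cD_t\Phi(\Theta),\\
-K\nabla\theta\cdot\nabla\varphi&=-\mathrm e^{2B}\Phi''(\Theta)\,K\nabla\theta\cdot\nabla\theta-\kappa B'\mathrm e^B\bigl(\Phi'(\Theta)+\Theta\Phi''(\Theta)\bigr)\dz\theta .
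\end{aligned}
\end{equation}
Take $\Phi=\Phi_s$. Then $0\le\Phi'+\Theta\Phi''\le(1+\Theta)^{-s}$, the functions $1+\Theta$ and $\vartheta$ are comparable, and $\varphi=\vartheta^{-s}$ on $\Gamma$. Dropping the nonnegative contributions of $h$ and $S$ in \eqref{eq:weakT}, we find
\begin{multline*}
c_1\int_\Omega\bigl(\vartheta^{-s}|\nabla v|^2+s\vartheta^{-1-s}|\nabla\theta|^2\bigr)+\int_\Gamma\tau\cdot V\bigl(\alpha^\atm(\vartheta^\atm)^{-s}+\alpha^\ocn(\vartheta^\ocn)^{-s}\bigr)+\int_\Gamma\bigl(-Q\jump{\vartheta^{-s}}\bigr)\\
\le\cP_s'+\mathcal R+C\int_\Omega\vartheta^{-s}|\nabla\theta| .
\end{multline*}
All integrands on the left are nonnegative. The choice $s=0$ gives \eqref{eq:s0}. For $s=1/4$ we use $\vartheta^{-1/4}|\nabla\theta|=\frac83g|\nabla g|$ and Young's inequality, and obtain \eqref{eq:s14}. For $s=1$ we use Young's inequality together with
\[
-Q\jump{\vartheta^{-1}}\ge\lambda\frac{\jump{\vartheta}^2}{\vartheta^\atm\vartheta^\ocn}\ge\lambda\jump{\log\vartheta}^2,
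\]
and obtain \eqref{eq:s1}. Next, $|\nabla\theta|=\frac83g^{5/3}|\nabla g|$, so that
\[
\|\nabla\theta\|_1\le C\|g\|_{10/3}^{5/3}\|\nabla g\|_2\le C\|g\|_{8/3}^{16/15}\|g\|_6^{3/5}\|\nabla g\|_2 .
\]
Since $\|g\|_{8/3}^{16/15}=\|\vartheta\|_1^{2/5}$, Sobolev's inequality yields \eqref{eq:gradT}.

By \eqref{eq:energybound}, the quantities $\cP_s$, $\|\vartheta\|_1$ and $\|g\|_2$ are bounded by $C_*$. Integrating \eqref{eq:s14} gives $\int_0^T\|g\|_{\rH^1}^2\le C_*$. Now \eqref{eq:gradT} and \eqref{eq:s0} imply \eqref{eq:dissipation}.
\end{proof}

\subsection{Estimates for the total enthalpy}
Fix $\gamma\ge1$ with $\gamma c^\atm\ge2$ and $\gamma c^\ocn\ge2$, and put
\[
e=\gamma|v|^2,\qquad E=1+\theta+e .
\]
The same $\gamma$ is used in both fluids. Note that $1$, $|v|$, $|v|^2$ and $\theta$ are all at most $E$. We normalize $\pi$ to have mean value zero in each fluid.

\begin{lem}[Pressure estimate]\label{lem:pressure}
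For $2\le q<\infty$ we have $\|\pi\|_{q,\infty}\le C\bigl(\|E\|_{q,1}+\|E\|_{\rL^2(\Gamma)}\bigr)$. In particular,
\begin{equation}\label{eq:pi4}
\|\pi\|_{4,\infty}^2\le C\|E\|_2\|E\|_{\rH^1}.
\end{equation}
\end{lem}

\begin{proof}
In \eqref{eq:weakv} take $\phi=\nablaH\chi(x_\rH)$ in one fluid, of thickness $d$, and $\phi=0$ in the other. The time derivative and the viscous term vanish because $\divH\bar v=0$. Hence
\[
\int_G\bar\pi\,\Delta_\rH\chi=-\int_G\overline{v\otimes v}:\nablaH^2\chi+\int_G\Bigl(f_c\bar v^\perp-\bar f\pm\frac\tau d\Bigr)\cdot\nablaH\chi .
\]
The inequalities of Calder\'on-Zygmund and Sobolev on $G$ give
\[
\|\nablaH^2\chi\|_{\rL^{q'}(G)}+\|\nablaH\chi\|_{\rL^2(G)}\le C\|\Delta_\rH\chi\|_{\rL^{q'}(G)} .
\]
Since $|\tau|\le C(E^\atm+E^\ocn)$, duality yields the asserted bound for $\bar\pi$. By \eqref{eq:wpi}, $|\pi-\bar\pi|\le C\int\theta\dd z$, which gives the bound for $\pi$. Finally, \eqref{eq:pi4} follows from \eqref{eq:aniso}.
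\end{proof}

The next lemma is the central estimate. The coefficient $M-c$ is chosen so that the purely kinetic part of the functional is the same in both fluids.

\begin{lem}\label{lem:enthalpy}
For every $r\ge2$ there is a constant $M\ge\max(c^\atm,c^\ocn)$, independent of the solution, such that
\[
Y_r=\frac1r\int_\Omega\bigl(cE^r+(M-c)e^r\bigr)
\]
satisfies
\begin{equation}\label{eq:enthalpy}
Y_r'+c_1\|E^{r/2}\|_{\rH^1}^2+2\int_\Omega E^{r-1}\cD\le CY_r+C\int_\Omega\bigl(|w|E^r+|\pi|E^{r-1}|\nabla v|+\pi^2E^{r-2}|v|^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
We add \eqref{eq:weakv} and \eqref{eq:weakT} with
\[
\phi=2\gamma\bigl(cE^{r-1}+(M-c)e^{r-1}\bigr)v\quad\text{and}\quad\varphi=E^{r-1}.
\]
The Coriolis term vanishes, and the material derivatives add up to $Y_r'$. Thus
\begin{equation}\label{eq:Yprime}
Y_r'=\int_\Omega\mathcal J+\int_\Gamma\mathcal I+\int_\Omega\bigl(\pi\divH\phi-\beta\theta wE^{r-1}+f\cdot\phi+hE^{r-1}\bigr),
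\end{equation}
where
\begin{align*}
\mathcal J&=\cD\varphi-K\nabla\theta\cdot\nabla\varphi-N\nabla v:\nabla\phi,\\
\mathcal I&=-\tau\cdot\jump{\phi}-Q\jump{\varphi}+\tau\cdot V(\alpha^\atm\varphi^\atm+\alpha^\ocn\varphi^\ocn)+\bigl(S-\sigma(\theta^\ocn)^4\bigr)\varphi^\ocn .
\end{align*}
In Steps 1 and 2 the constants do not depend on $M$.

\step{1 (Diffusion and frictional heating)}
Using $\nabla\theta=\nabla E-\nabla e$ and $\nabla e=2\gamma\sum_iv_i\nabla v_i$, we compute
\begin{align*}
\mathcal J={}&-(r-1)E^{r-2}K\nabla E\cdot\nabla E+(r-1)E^{r-2}(K-cN)\nabla e\cdot\nabla E\\
&-(2\gamma c-1)E^{r-1}\cD-2\gamma(M-c)e^{r-1}\cD-(r-1)(M-c)e^{r-2}N\nabla e\cdot\nabla e .
\end{align*}
Since $|\nabla e|^2\le Ce\cD$, the second term is at most
\[
\frac{r-1}2E^{r-2}K\nabla E\cdot\nabla E+CE^{r-2}e\,\cD .
\]
By Young's inequality, $CE^{r-2}e\le E^{r-1}+C'e^{r-1}$. As $2\gamma c\ge4$, we obtain for large $M$
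\begin{equation}\label{eq:J}
\mathcal J\le-\frac{r-1}2E^{r-2}K\nabla E\cdot\nabla E-2E^{r-1}\cD .
\end{equation}

\step{2 (The interface)}
Put $\Sigma=(E^\atm)^{r-1}+(E^\ocn)^{r-1}$ and $\Sigma_e=(e^\atm)^{r-1}+(e^\ocn)^{r-1}$. We claim that for large $M$,
\begin{equation}\label{eq:I}
\mathcal I\le C\Sigma\quad\text{pointwise on }\Gamma .
\end{equation}
With $P=E^{r-1}-e^{r-1}$ we have $\phi=2\gamma(cP+Me^{r-1})v$, and therefore
\[
\jump{\phi}=2\gamma\Bigl(c^\atm\jump{E^{r-1}v}+(M-c^\atm)\jump{e^{r-1}v}+(c^\atm-c^\ocn)P^\ocn v^\ocn\Bigr).
\]
Since $\jump{e}=\gamma V\cdot(v^\atm+v^\ocn)$, every scalar function $a$ satisfies
\[
2\gamma V\cdot\jump{av}=\gamma(a^\atm+a^\ocn)|V|^2+\jump{a}\jump{e}.
\]
We apply this with $a=E^{r-1}$ and with $a=e^{r-1}$, and note that $\jump{e^{r-1}}\jump{e}\ge0$. The drag heating contributes at most $C_D|V|^3\Sigma$ to $\mathcal I$, and $\gamma c^\atm\ge2$. Hence
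\begin{equation}\label{eq:Isplit}
\mathcal I\le-C_D|V|^3\Sigma-\gamma(M-c^\atm)C_D|V|^3\Sigma_e+\bigl(S-\sigma(\theta^\ocn)^4\bigr)(E^\ocn)^{r-1}+\mathcal I_1+\mathcal I_2,
\end{equation}
where
\[
\mathcal I_1=-\bigl(Q+c^\atm C_D|V|\jump{e}\bigr)\jump{E^{r-1}}\quad\text{and}\quad\mathcal I_2=-2\gamma(c^\atm-c^\ocn)P^\ocn\,\tau\cdot v^\ocn .
\]

To estimate $\mathcal I_1$, write $x=\jump{\theta}$ and $y=\jump{e}$. By the mean value theorem, $\jump{E^{r-1}}=\Lambda(x+y)$ with $0\le\Lambda\le(r-1)\max(E^\atm,E^\ocn)^{r-2}$. Since $C_T>0$, completing the square in $x$ gives
\[
\mathcal I_1=-\Lambda\Bigl(\lambda x(x+y)+|V|(C_Tx+c^\atm C_Dy)(x+y)\Bigr)\le C\Lambda(1+|V|)y^2 .
\]
Now $y^2\le2\gamma|V|^2(e^\atm+e^\ocn)$ and $(1+|V|)|V|^2\le1+2|V|^3$. By Young's inequality, $\Lambda(e^\atm+e^\ocn)\le\eps\Sigma+C_\eps\Sigma_e$ for every $\eps>0$. As $\Sigma_e\le\Sigma$, it follows that
\begin{equation}\label{eq:I1}
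\mathcal I_1\le\frac{C_D}2|V|^3\Sigma+C|V|^3\Sigma_e+C\Sigma .
\end{equation}

The term $\mathcal I_2$ vanishes if $c^\atm=c^\ocn$. Otherwise $\sigma>0$. We have $0\le P\le(r-1)(1+\theta)E^{r-2}$ and $|v|\le E$, so that $\mathcal I_2\le C(1+\theta^\ocn)|V|^2(E^\ocn)^{r-1}$. Since $\frac14+\frac23<1$, Young's inequality shows that in both cases
\begin{equation}\label{eq:I2}
\mathcal I_2\le\Bigl(\frac{C_D}2|V|^3+\sigma(\theta^\ocn)^4+C\Bigr)(E^\ocn)^{r-1}.
\end{equation}
Insert \eqref{eq:I1} and \eqref{eq:I2} into \eqref{eq:Isplit}. For large $M$ the term $C|V|^3\Sigma_e$ is absorbed, and \eqref{eq:I} follows.

\step{3 (Conclusion)}
Fix $M$ such that \eqref{eq:J} and \eqref{eq:I} hold. Then $Y_r$ is comparable to $\|E\|_r^r$. By \eqref{eq:aniso},
\[
\int_\Gamma\Sigma\le\|E^{r/2}\|_{\rL^2(\Gamma)}^2\le\eps\|E^{r/2}\|_{\rH^1}^2+C_\eps Y_r .
\]
Moreover, $|f\cdot\phi|+hE^{r-1}\le CE^r$ and $|\beta\theta wE^{r-1}|\le C|w|E^r$. Finally,
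\begin{align*}
|\pi\divH\phi|&\le C|\pi|\bigl(E^{r-1}|\nabla v|+E^{r-2}|v||\nabla E|\bigr)\\
&\le C|\pi|E^{r-1}|\nabla v|+\eps E^{r-2}|\nabla E|^2+C_\eps\pi^2E^{r-2}|v|^2 .
\end{align*}
We insert these bounds into \eqref{eq:Yprime} and choose $\eps$ small. This proves \eqref{eq:enthalpy}.
\end{proof}

\begin{prop}[$\rL^r$-estimates]\label{prop:Lr}
For $2\le r<\infty$ and $0<\delta<T$,
\begin{equation}\label{eq:Lr}
\sup_{(\delta,T)}\|E\|_r+\int_\delta^T\Bigl(\|E^{r/2}\|_{\rH^1}^2+\|E\|_{\rL^r(\Gamma)}^r+\|\pi\|_r^r\Bigr)\le C_* .
\end{equation}
\end{prop}

\begin{proof}
Put $Z=E^{r/2}$.

\step{1 (A differential inequality)}
Suppose that on $(\delta/2,T)$,
\begin{equation}\label{eq:ode}
Y_r'+\frac{c_1}2\|Z\|_{\rH^1}^2\le a(t)Y_r,\qquad a\ge0,\qquad\int_{\delta/2}^Ta\le C_* .
\end{equation}
We show that this implies \eqref{eq:Lr}. There is $s\in(0,1)$ with $\|E\|_r\le\|E\|_1^{1-s}\|E\|_{3r}^s$. By \eqref{eq:energybound} and Sobolev's inequality, $Y_r\le C_*\|Z\|_{\rH^1}^{2s}$. Hence $y=Y_r\exp(-\int_{\delta/2}^ta)$ satisfies $y'\le-y^{1/s}/C_*$. It follows that
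\[
Y_r(t)\le C_*(t-\delta/2)^{-s/(1-s)},
\]
whatever the value of $Y_r(\delta/2)$. Integrating \eqref{eq:ode} over $(\delta,T)$ then bounds $\int_\delta^T\|Z\|_{\rH^1}^2$. The other two terms in \eqref{eq:Lr} are controlled by the trace inequality and Lemma~\ref{lem:pressure}.

\step{2 (The case $r=2$)}
By \eqref{eq:aniso}, \eqref{eq:pi4} and \eqref{eq:energybound}, the last integral in \eqref{eq:enthalpy} is at most
\[
\|w\|_{2,\infty}\|E\|_{4,2}^2+\|\pi\|_{4,\infty}\|E\|_{4,2}\|\nabla v\|_2+\|\pi\|_{4,\infty}^2\|v\|_{4,2}^2\le C_*\|v\|_{\rH^1}\|E\|_2\|E\|_{\rH^1}.
\]
Young's inequality gives \eqref{eq:ode} with $a=C_*(1+\|v\|_{\rH^1}^2)$, and the integral of $a$ is bounded by \eqref{eq:dissipation}. Thus \eqref{eq:Lr} holds for $r=2$ and every $\delta$. By \eqref{eq:pi4},
\begin{equation}\label{eq:pi44}
\int_{\delta/2}^T\|\pi\|_{4,\infty}^4\le C_* .
\end{equation}

\step{3 (The case $r>2$)}
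We have $C|\pi|E^{r-1}|\nabla v|\le2E^{r-1}\cD+C'\pi^2E^r$ and $E^{r-2}|v|^2\le E^r$. The term $2E^{r-1}\cD$ is absorbed on the left of \eqref{eq:enthalpy}, and it remains to estimate
\[
\int_\Omega(|w|+\pi^2)Z^2\le C\bigl(\|\nabla v\|_2+\|\pi\|_{4,\infty}^2\bigr)\|Z\|_2\|Z\|_{\rH^1}.
\]
This gives \eqref{eq:ode} with $a=C(1+\|\nabla v\|_2^2+\|\pi\|_{4,\infty}^4)$. The integral of $a$ is bounded by \eqref{eq:dissipation} and \eqref{eq:pi44}.
\end{proof}

\subsection{Estimates in the maximal regularity space}

\begin{prop}\label{prop:maxreg}
For $2\le q<\infty$ and $0<\delta<T$ we have $\|U\|_{\E^q(\delta,T)}\le C_*$.
\end{prop}

\begin{proof}
In this proof, \emph{bounded} means bounded by a constant $C_*$ on $(\delta,T)$, for every $\delta>0$. By Proposition~\ref{prop:Lr}, the functions $v$, $\theta$, $\pi$ and the boundary data $b(U)$ are bounded in $\rL^r$ in space and time for all $r<\infty$. We work in each fluid separately.

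\step{1 (The velocity)}
By \eqref{eq:weakv}, the component $y=v_i$ satisfies the hypothesis of Lemma~\ref{lem:drift} for every $r>5$. Here $A_0=N$, $F_0=(f-f_cv^\perp)_i$, $b=\mp\tau_i$, and $F$ is $\pi$ times the $i$-th unit vector. By part (a), $v$ is bounded in $\rL^\infty$. Part (b) then shows that $v$ is bounded in some H\"older space. By part (c), $\nabla v$ is bounded in $\rL^r$ for all $r<\infty$, and $v$ is bounded in $\rC^\alpha$ for all $\alpha<1$. In particular, $w$ and $\cD$ are bounded in every $\rL^r$.

\step{2 (The temperature)}
Divide \eqref{eq:weakT} by $c$ and write $\int_\Omega(u\cdot\nabla\theta)\varphi=-\int_\Omega\theta u\cdot\nabla\varphi$. Then Lemma~\ref{lem:drift}(c) applies to $y=\theta$ with zero drift, $A_0=K/c$, $F=\theta u$ and $F_0=(\cD+h-\beta\theta w)/c$. Hence $\nabla\theta$ is bounded in $\rL^r$ for all $r<\infty$, and $\theta$ is bounded in $\rC^\alpha$ for all $\alpha<1$.

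\step{3 (Maximal regularity)}
We may assume $q>3$. By Steps 1 and 2, $F(U)$ is bounded in $\rL^q$ and $b(U)$ is bounded in $\rC^\alpha$ for all $\alpha<1$. For $\alpha>1-1/q$, the space $\rC^\alpha$ embeds into $\F^q$. Let $\chi(t)$ be smooth, equal to $0$ for $t\le\delta/2$ and to $1$ for $t\ge\delta$. Then $\chi U$ solves \eqref{eq:linear} on $(0,T)$ with zero initial value and with data $\chi F(U)+\chi'(v,c\theta)$ and $\chi b(U)$. By the uniqueness in $\E^p$, it coincides with the solution in $\E^q$ given by Proposition~\ref{prop:linear}. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the maximal strong solution and suppose that $t_+<\infty$. By \eqref{eq:energy}, its energy is bounded on $[0,t_+)$. The estimates of this section involve $f$, $h$ and $S$ only through the bounds in Assumption~\ref{asu}(iii). Hence Proposition~\ref{prop:maxreg} applies, with one and the same constant, on all intervals $(t_0,t_0+t_+/2)$ with $0\le t_0<t_+/2$. By \eqref{eq:emb}, $U(t)$ is bounded in $\rW^{2-2/p,p}(\Omega)$ for $t_+/2\le t<t_+$. This contradicts Corollary~\ref{cor:blowup}, so $t_+=\infty$. Estimate \eqref{eq:smoothing} is Proposition~\ref{prop:maxreg}.
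\end{proof}

\section{Data of finite energy and long-time behaviour}\label{sec:long}

In the first proof, the initial value is identified by combining a one-sided bound for the temperature with the total energy. This follows the theory of weak solutions of the Navier-Stokes-Fourier system, see \cite{BFM}.

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
Choose $U_0^n\in\rX^p$ converging to $U_0=(v_0,\theta_0)$ in $\rL^2\times\rL^1$. This is possible by smoothing and then restoring the constraint with the projection $\mathbb Q$. By \eqref{eq:smoothing}, a subsequence of the solutions $U^n$ converges weakly in $\E^q(\delta,T)$ for all $q$, $\delta$ and $T$. In particular, $U^n$ and $\nabla U^n$ converge uniformly on $[\delta,T]\times\overline\Omega$. The limit $U$ is a strong solution for positive times, with $\theta\ge0$, and it satisfies \eqref{eq:energy} and \eqref{eq:smoothing}. It remains to prove that $U(t)\to U_0$ as $t\to0$.

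The energy balance for $U^n$ gives $\limsup_{t\to0}\cE(U(t))\le\cE(U_0)$. Let $\phi$ be smooth with $\divH\bar\phi=0$. Then $\pi_s$ drops out of \eqref{eq:weakv}, and for $t\le1$,
\[
\Bigl|\ddt\int_\Omega v^n\cdot\phi\Bigr|\le C_\phi\bigl(1+\|v^n\|_{\rH^1}+\|V^n\|_{\rL^3(\Gamma)}^2\bigr).
\]
By \eqref{eq:dissipation}, the right-hand side is bounded in $\rL^{3/2}(0,1)$. Hence $v(t)\rightharpoonup v_0$ weakly in $\rL^2$.

Next, let $0\le\chi\in\rC_c^\infty(\Omega)$, and let $\Phi$ be smooth, concave, nondecreasing and constant for large arguments. Test \eqref{eq:weakT} with $\chi\mathrm e^B\Phi'(\Theta^n)$. By \eqref{eq:renorm},
\[
\ddt\int_\Omega c\chi\Phi(\Theta^n)\ge-C_{\chi,\Phi}\bigl(\|u^n\|_1+\|\nabla\theta^n\|_1\bigr).
\]
By \eqref{eq:dissipation}, the right-hand side is bounded in $\rL^{5/4}(0,1)$. With $\Theta_0=\mathrm e^B\theta_0$, it follows that
\[
\liminf_{t\to0}\int_\Omega c\chi\Phi(\Theta(t))\ge\int_\Omega c\chi\Phi(\Theta_0).
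\]
By approximation, this also holds when $\Phi=\min(\cdot,k)$ and $\chi$ is the indicator function of a measurable set $A$. If $\Theta_0\ge k$ on $A$, it says that $\int_A(k-\Theta(t))_+\to0$. Approximating $\Theta_0$ from below by simple functions, we obtain $\|(\theta_0-\theta(t))_+\|_1\to0$. Finally,
\[
\frac12\|v(t)-v_0\|_2^2+\int_\Omega c|\theta(t)-\theta_0|=\cE(U(t))-\cE(U_0)+\int_\Omega(v_0-v(t))\cdot v_0+2\int_\Omega c(\theta_0-\theta(t))_+ ,
\]
and the upper limit of the right-hand side as $t\to0$ is at most zero.
\end{proof}

Energy leaves the system only through the sea surface. For the attractor we must therefore exclude that a large amount of energy stays in the interior while the surface remains cool. This is done in the first step below.

\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
\mbox{}

\step{1 (Decay of large energies)}
Let $L\ge3$ and $U_0\in\rX_0$ with $\cE(U_0)\le L$. Denote by $\langle\cdot\rangle$ the time average over $(0,L)$. The constants in this step do not depend on $L$. By \eqref{eq:energy}, $\cE(U)\le CL$ on $[0,L]$ and $\langle\mathcal R\rangle\le C$. Hence also $\|\vartheta\|_1\le CL$ and $\langle\cP_s'\rangle\le\cP_s(L)/L\le C$.

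Since $\sigma>0$, we have $\int_\Gamma(\log\vartheta^\ocn)^2\le C(1+\mathcal R)$. Since $\lambda>0$, estimate \eqref{eq:s1} and Poincar\'e's inequality in each fluid give $\langle\|\log\vartheta\|_2^2\rangle\le C$. Therefore
\[
\bigl\langle|\{\vartheta>\sqrt L\}|\bigr\rangle\le C\eta^4,\qquad\text{where }\eta=(\log L)^{-1/2}.
\]
By H\"older's inequality, $\|g\|_2^2\le|\Omega|L^{3/8}+|\{\vartheta>\sqrt L\}|^{1/4}\|\vartheta\|_1^{3/4}$. Together with Jensen's inequality and \eqref{eq:s14}, this yields
\[
\langle\|g\|_{\rH^1}^2\rangle\le C\eta L^{3/4}.
\]
As $\|\vartheta\|_1=\|\vartheta\|_1^{1/4}\|g\|_{8/3}^2$, we obtain $\langle\|\vartheta\|_1\rangle\le C\eta L$. By \eqref{eq:s0} and \eqref{eq:gradT},
\[
\bigl\langle\|\nabla v\|_2^2+\|V\|_{\rL^3(\Gamma)}^3\bigr\rangle\le C+CL^{2/5}(\eta L^{3/4})^{4/5}\le C\eta^{4/5}L .
\]
The mean values of $v$ in the two fluids differ by at most $C(\|\nabla v\|_2+\|V\|_{\rL^3(\Gamma)})$, and $\int_\Omega v=0$. Hence $\|v\|_2^2\le C(1+\|\nabla v\|_2^2+\|V\|_{\rL^3(\Gamma)}^3)$. Altogether,
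\[
\langle\cE(U)\rangle\le C\eta^{4/5}L .
\]
Thus there is $L_0$ such that, whenever $L\ge L_0$, we have $\cE(U(t_1))\le L/2$ for some $t_1\in[L/2,L]$.

We iterate this, starting from $L=2^nL_0$. The energy falls below $L_0$ before time $2^{n+1}L_0$. From then on it is at most $L_0$ along a sequence of times whose gaps lie in $[L_0/2,L_0]$, and it is at most $CL_0$ in between. So $\mathcal B=\{U\in\rX_0:\cE(U)\le CL_0\}$ absorbs every set of bounded energy.

\step{2 (Existence of the attractor)}
By \eqref{eq:smoothing} with $q=6$, for each $t>0$ the map $\cS(t)$ takes sets of bounded energy to bounded subsets of $\rW^{5/3,6}(\Omega)$. This space embeds compactly into $\rW^{2-2/p,p}(\Omega)\cap\rC^1(\overline\Omega)$. Hence the closure of $\cS(1)\mathcal B$ is a compact absorbing set. Solutions with data in a bounded subset of $\rX_0$ are bounded in $\E^p(0,t)$, by Proposition~\ref{prop:local} and \eqref{eq:smoothing}. Lemma~\ref{lem:unique}(b) and the compact embedding therefore show that $\cS(t)$ is continuous on $\rX_0$. By \cite[Theorem I.1.1]{Temam}, the $\omega$-limit set $\mathcal A$ of the compact absorbing set is compact and invariant and attracts this set. It thus attracts every set of bounded energy. By invariance, $\mathcal A$ is bounded in $\rW^{5/3,6}(\Omega)$.

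\step{3 (Finite dimension)}
We use the method of trajectories of M\'alek and Pra\v z\'ak \cite{MP02}. Let $\mathcal H=\{(v,\theta)\in\rL^2(\Omega):\divH\bar v=0\}$ and $\mathcal V=\mathcal H\cap\rH^1(\Omega)$, and put
\[
\mathcal X=\rL^2(0,1;\mathcal H),\qquad\mathcal Y=\rL^2(0,1;\mathcal V)\cap\rH^1(0,1;\mathcal V').
\]
Let $\mathcal T\subset\mathcal X$ be the set of solutions on $(0,1)$ which start in $\mathcal A$. It is bounded, and the shift $\mathcal L:U\mapsto U(\cdot+1)$ maps $\mathcal T$ onto itself.

Let $U$ be the difference of two solutions starting in $\mathcal A$. We apply Lemma~\ref{lem:unique}(b) on $(t_0,2)$ and integrate over $t_0\in(0,1)$. This gives
\begin{equation}\label{eq:traj}
\|U(1)\|_2^2+\int_1^2\|U\|_{\rH^1}^2\le C\|U\|_{\mathcal X}^2 .
\end{equation}
Since $\mathcal A$ is bounded in $\rC^1(\overline\Omega)$, subtracting the identities \eqref{eq:weakv}, \eqref{eq:weakT} for the two solutions gives $\|\dt U\|_{\mathcal V'}\le C\|U\|_{\rH^1}$. Hence $\mathcal L$ is Lipschitz from $\mathcal T\subset\mathcal X$ into $\mathcal Y$, and $\mathcal Y$ embeds compactly into $\mathcal X$.

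A bounded set $\mathcal T$ with $\mathcal T\subset\mathcal L\mathcal T$ for such a map $\mathcal L$ has finite fractal dimension in $\mathcal X$, see \cite[Lemma 1.3]{MP02}. By \eqref{eq:traj}, the map $U\mapsto U(1)$ is Lipschitz from $\mathcal T$ onto $\mathcal A\subset\rL^2(\Omega)$. So $\mathcal A$ has finite fractal dimension in $\rL^2(\Omega)$. By interpolation with the bound in $\rW^{5/3,6}(\Omega)$, the identity on $\mathcal A$ is H\"older continuous from $\rL^2(\Omega)$ to $\rW^{2-2/p,p}(\Omega)$. The dimension of $\mathcal A$ in $\rX_0$ is therefore finite as well.
\end{proof}

\end{document}
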